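\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\numberwithin{equation}{section}

\begin{document}

\title[Keller-Segel heat kernels for every strength of attraction]{Heat kernel bounds for finite particle systems of Keller-Segel type with arbitrary strength of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutiah and Kinzebulatov proved a weighted Gaussian upper bound on the heat kernel of $N$ Keller-Segel particles with weak attraction. We show that this bound holds, uniformly in the regularization, for every strength of attraction and in every dimension $d\ge2$. In the whole subcritical range we obtain two-sided bounds with constants that are exponential in $N$. At and above the blow-up threshold we obtain two-sided bounds on the limiting heat kernel and on the tail of the blow-up time.
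\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study $N\ge2$ particles in $\R^d$, $d\ge2$, moving according to
\begin{equation}\label{ks}
 dX_t^i=-\frac\nu N\sum_{j\ne i}\frac{X_t^i-X_t^j}{|X_t^i-X_t^j|^2}\,dt+\sqrt2\,dB_t^i,\qquad 1\le i\le N,
\end{equation}
where $\nu>0$ and the $B^i$ are independent Brownian motions. For $d=2$ this is the particle version of the Keller-Segel model. Its behaviour changes at $\nu_\star=2d$. Below this value colliding particles separate again. For $\nu\ge\nu_\star$ a cluster that cannot separate is formed in finite time, and the system blows up \cite{FJ,FT}.

Let $p_\eps$ be the heat kernel of the system in which $\eps>0$ is added to the denominators in \eqref{ks}. Boutiah and Kinzebulatov \cite[Theorem 1, Corollary 1]{BK} proved for $d=2$ that
\begin{equation}\label{BKbound}
 p_\eps(t,x,y)\le Ct^{-dN/2}e^{-\frac{|x-y|^2}{ct}}\prod_{i<j}\Big(1+\frac t{|y_i-y_j|^2+\eps}\Big)^{\nu/(2N)}
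\end{equation}
uniformly in $\eps$, provided that $\nu<\nu_N$, where $\nu_N\to1$ as $N\to\infty$. They observed that general results on Muckenhoupt weights extend \eqref{BKbound} to $\nu<\nu_\star$. That argument has to stop at $\nu_\star$, where the limiting weight ceases to be locally integrable.

We prove three results.
\begin{itemize}[leftmargin=2em]
\item The bound \eqref{BKbound} holds for \emph{every} $\nu>0$ (Theorem \ref{thm1}).
\item For every $\nu<\nu_\star$ it holds in both directions with prefactors $C^{\pm N}$, where $C$ and the Gaussian constants do not depend on $N$ (Theorem \ref{thm2}).
\item For every $\nu>0$ the kernels $p_\eps$ converge, and the limit satisfies two-sided bounds. If $\nu\ge\nu_\star$, these contain a new factor, a product over clusters, which is comparable to the probability that blow-up has not yet occurred (Theorem \ref{thm3}).
\end{itemize}

The first result does not use Hardy or Poincar\'e inequalities. It rests on the following observation. If $\rho$ is an exchangeable density, then $U=\log e^{s\Delta}\rho$ is exchangeable and semiconvex, so that
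\[
 (x_i-x_j)\cdot(\nabla_iU-\nabla_jU)\ge-\frac{|x_i-x_j|^2}{2s}.
\]
This inequality cancels the singularity of the interaction, whatever its strength. What is left over is exactly the logarithmic time derivative of the weight in \eqref{BKbound}.

\subsection{Literature}
For $d\ge3$ the bound \eqref{BKbound} is proved in \cite[Theorem 3]{BK} when $\nu<2(d-2)$. Boutiah, Kinzebulatov and Madou \cite{BKM} obtained the matching lower bound for $d\ge3$ and $\nu<(d-2)^2/(5d)$. As explained in \cite{BK,BKM}, the results of Fabes-Kenig-Serapioni \cite{FKS} and Sturm \cite{St} give both bounds for $\nu<2d$, without control of the dependence on $N$. Kinzebulatov \cite{K} recently proved, for $d\ge3$ and $\nu<2(d-2)$, the upper bound with prefactor $C^N$, as well as two-sided bounds on the $k$-particle marginals that are uniform in $N$. Stable-driven particles are treated in \cite{BK,B}.

In the plane, the process was constructed by Fournier-Jourdain \cite{FJ} and Cattiaux-P\'ed\`eches \cite{CP}, and in the supercritical case, up to blow-up, by Fournier-Tardy \cite{FT}. Tardy \cite{T} proved uniqueness in law and the Feller property. We are not aware of earlier heat kernel bounds for $\nu\ge\nu_\star$ and general $N$, or of bounds with constants exponential in $N$ for $d=2$.

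We use a number of known ideas. The semiconvexity above is the Euclidean case of Hamilton's matrix Harnack inequality \cite{H}. We pass from logarithmic Sobolev inequalities to heat kernels by the method of Gross and Davies \cite{G,D}, freezing the time scale of the weight as in \cite{MS,BK}. The lower bound in Theorem \ref{thm2} is a variant of Nash's logarithmic estimate \cite{N}. Theorem \ref{thm3} follows the Doob transform approach of Gyrya and Saloff-Coste \cite{GS}. Its exponents come from spherical eigenvalues, as for Brownian motion in a cone \cite{BS}, and the polar decomposition of \eqref{ks} is that of \cite{FT}.

\subsection{Notation}
Put $n=dN$, $\gamma=\nu/N$, $r_{ij}=|x_i-x_j|$, and let $\Sigma=\bigcup_{i<j}\{r_{ij}=0\}$ be the collision set. As in \cite{BK}, for $\eps\ge0$ and $s>0$,
\[
 \psi_\eps=\prod_{i<j}(r_{ij}^2+\eps)^{-\gamma/2},\qquad
 \varphi_{s,\eps}=\frac{\psi_\eps}{\psi_{\eps+s}}\ge1,\qquad
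 b_\eps=-\nabla\log\psi_\eps,\qquad
 \Lambda_\eps=-\Delta+b_\eps\cdot\nabla,
\]
and $\psi=\psi_0$, $\varphi_s=\varphi_{s,0}$. We write $\langle f\rangle=\int_{\R^n}f\,dx$, $\langle f\rangle_w=\langle fw\rangle$, $L^2_w=L^2(w\,dx)$ and
\[
 \cE_\eps(f)=\langle|\nabla f|^2\rangle_{\psi_\eps},\qquad \Gamma_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}.
\]
For $\eps>0$, $p_\eps(t,x,y)$ is the kernel of $e^{-t\Lambda_\eps}$ with respect to $dy$, and $q_\eps=p_\eps/\psi_\eps(y)$ is symmetric in $x,y$. We will repeatedly use the scaling relations
\[
 p_\eps(t,x,y)=t^{-n/2}p_{\eps/t}(1,x/\sqrt t,y/\sqrt t),\qquad \varphi_{t,\eps}(y)=\varphi_{1,\eps/t}(y/\sqrt t).
\]
The group $\mathfrak S_N$ acts on $\R^n$ by permuting the particles, and invariant functions are called exchangeable. We denote by $\Lip_c(O)$ the Lipschitz functions with compact support in $O$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

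\subsection{Organization}
Section \ref{sec:reg} contains the results for the regularized system, and Section \ref{sec:lim} those for its limit. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{pf1}, \ref{pf2} and \ref{pf3}, respectively.

\section{Regularized particles}\label{sec:reg}

\begin{theorem}\label{thm1}
Let $d\ge2$, $\nu>0$ and $c>1$. There is $C=C(d,\nu,c)$ such that, for all $N\ge2$, $\eps>0$, $t>0$ and $x,y\in\R^{dN}$,
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle \frac1{N!}\sum_{\sigma\in\mathfrak S_N}p_\eps(t,\sigma x,y)\le C^N\varphi_{t,\eps}(y)\max_{\sigma\in\mathfrak S_N}\Gamma_{ct}(\sigma x-y)$;
\item $\displaystyle p_\eps(t,x,y)\le C^NN!\,\varphi_{t,\eps}(y)\,\Gamma_{ct}(x-y)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge2$, $0<\nu<2d$ and $c>1$. There are $C=C(d,\nu,c)$ and $c_0=c_0(d,\nu)>0$ such that, for all $N\ge2$, $\eps>0$, $t>0$ and $x,y\in\R^{dN}$,
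\[
 C^{-N}\varphi_{t,\eps}(y)\,\Gamma_{c_0t}(x-y)\le p_\eps(t,x,y)\le C^N\varphi_{t,\eps}(y)\,\Gamma_{ct}(x-y).
\]
\end{theorem}

\subsection{Comments}
1. Theorem \ref{thm1}(ii) is \eqref{BKbound} with no restriction on $\nu$ or $t$. By (i), for every $\nu$ and every exchangeable initial law, the density at time $t$ is at most $C^Nt^{-dN/2}\varphi_{t,\eps}$.

2. The range of $\nu$ in Theorem \ref{thm2} is optimal. Indeed, $p_\eps(t,x,\cdot)$ has integral one, while for $\nu\ge2d$ the weights $\varphi_{t,\eps}$ increase to a function that is not locally integrable. Exponential growth of the prefactor is shown to be necessary in \cite[Lemma 1]{K}, for $d\ge3$ and $\nu<2(d-2)$.

3. We do not know whether the factor $N!$ in Theorem \ref{thm1}(ii) can be removed when $\nu\ge2d$. Our method uses the gradient form of the drift. It says nothing about stable noise, or about the Sobolev regularity in unweighted spaces obtained in \cite{BK}.

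\section{Particles killed at blow-up}\label{sec:lim}

For $K\subset\{1,\dots,N\}$ with $|K|\ge2$, let $R_K(x)$ be the distance from $x$ to the subspace on which all particles in $K$ coincide. It is comparable to $\max_{i,j\in K}r_{ij}$. Put
\[
 \delta_k=(k-1)\Big(d-\frac{\gamma k}2\Big),\qquad k_0=\min\{k\ge2:\delta_k\le0\},\qquad E=\{x: R_K(x)>0\text{ whenever }|K|=k_0\}.
\]
Thus $k_0$ is the size of the smallest cluster that cannot separate, and $k_0\le N$ if and only if $\nu\ge2d$. Let $\Lambda$ be the self-adjoint operator in $L^2_\psi$ associated with the closure of $\cE_0$ on $C_c^\infty(E)$. For $d=2$ this is, up to normalization, the Dirichlet form of \cite{FT,T}.

We keep $\gamma$ fixed and write $\psi^{(m)}$, $E^{(m)}$ for the same objects with $m$ particles. Let $\mathbb S_m$ be the unit sphere of $\{x\in\R^{dm}:\sum_i x_i=0\}$. Set $\beta_m=0$ for $m<k_0$. For $m\ge k_0$, let $\beta_m$ be the larger root of
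\begin{equation}\label{lambda}
 \beta(\beta+\delta_m-2)=\lambda_m:=\inf_{0\ne\Theta\in\Lip_c(\mathbb S_m\cap E^{(m)})}
 \frac{\int_{\mathbb S_m}|\nabla\Theta|^2\psi^{(m)}}{\int_{\mathbb S_m}\Theta^2\psi^{(m)}},
\end{equation}
so that $\beta_m\ge2-\delta_m$. Define $a_2,a_3,\dots$ recursively by $\beta_m=\sum_{k=2}^m\binom mka_k$. Then $a_k=0$ for $k<k_0$. Finally, put
\[
 S_t(x)=\prod_{|K|\ge k_0}\Big(\frac{R_K(x)}{R_K(x)+\sqrt t}\Big)^{a_{|K|}}.
\]

\begin{theorem}\label{thm3}
Let $d\ge2$, $N\ge2$ and $\nu>0$. The semigroup $e^{-t\Lambda}$ has a kernel $q$ with respect to $\psi\,dy$ that is continuous on $]0,\infty[\times E\times E$. Put $p(t,x,y)=q(t,x,y)\psi(y)$.
\begin{enumerate}[label=(\roman*)]
\item As $\eps\downarrow0$, $p_\eps\to p$ locally uniformly in $t>0$ and $x,y\notin\Sigma$. In particular, Theorems \ref{thm1} and \ref{thm2} hold for $p$ outside $\Sigma$.
\item There are $C,c_1,c_2>0$, depending on $d,N,\nu$, such that for all $t>0$, $x\in E$ and $y\notin\Sigma$,
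\[
 C^{-1}\Gamma_{c_1t}(x-y)\le\frac{p(t,x,y)}{S_t(x)S_t(y)\varphi_t(y)}\le C\,\Gamma_{c_2t}(x-y).
\]
\item The survival probability satisfies $\int p(t,x,y)\,dy\asymp S_t(x)$, uniformly in $t>0$ and $x\in E$. For fixed $x$ it is of order $t^{-\beta_N/2}$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Comments}
1. If $\nu<2d$, then $S_t=1$. For $m=k_0$ constants are allowed in \eqref{lambda}, so $a_{k_0}=\beta_{k_0}=2-\delta_{k_0}$. Hence the bounds are explicit for $2d\le\nu<2dN/(N-1)$, where $k_0=N$. With $R=R_{\{1,\dots,N\}}$,
\[
 S_t=\Big(\frac R{R+\sqrt t}\Big)^{2+(N-1)(\nu/2-d)}.
\]
At the critical value $\nu=2d$ the exponent is $2$.

2. If $d=2$ and $\nu\ge2N$, then $k_0=2$. Since $\log\psi$ is harmonic outside $\Sigma$, the function $1/\psi$ can serve as the profile $h$ in Section \ref{pf3}, and $S_t\asymp1/\varphi_t$. In general we have no closed formula for $\beta_m$ with $m>k_0$.

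\subsection{A general theorem on weighted spaces}
The following known results are used only in the proof of Theorem \ref{thm3}. Part (a) is due to Sturm \cite[Section 4]{St}, part (b) is in \cite[Section 8]{HK}, and part (c) is a consequence of the Harnack inequality with a bounded zero order term \cite{LS}.

\begin{theoremA}
Let $w\in L^1_\loc(\R^n)$ be locally bounded above and away from zero outside $\Sigma$. Suppose that, for all balls $B$, of radius $r$, and all locally Lipschitz $f$,
\begin{equation}\label{VDPI}
 \int_{2B}w\le C\int_Bw,\qquad \inf_{c\in\R}\int_B|f-c|^2w\le Cr^2\int_{4B}|\nabla f|^2w.
\end{equation}
Let $H(w)$ be the closure of $\Lip_c(\R^n)$ in the norm $\langle f^2+|\nabla f|^2\rangle_w^{1/2}$.
\begin{enumerate}[label=(\alph*)]
\item The form $\langle|\nabla f|^2\rangle_w$ on $H(w)$ has a continuous heat kernel $q_w$ with respect to $w\,dy$. The product $q_w(t,x,y)\int_{B(y,\sqrt t)}w$ is bounded above and below by functions of the form $Ce^{-|x-y|^2/(ct)}$.
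\item The functions in $H(w)$ supported in a fixed ball embed compactly into $L^2_w$.
\item Let $W$ be bounded, let $v\ge0$ belong locally to $H(w)$ in a ball $B$, and let $\langle\nabla v\cdot\nabla\zeta+Wv\zeta\rangle_w=0$ for all $\zeta\in\Lip_c(B)$. Then $v$ is continuous, and either $v>0$ in $B$ or $v=0$ in $B$.
\end{enumerate}
\end{theoremA}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

In this section and the next, $\eps>0$, and constants denoted by $C$ do not depend on $N$ or $\eps$.

\subsection{Preliminaries}
We recall an estimate from \cite{BK}. Pairing the terms with indices $(i,j)$ and $(j,i)$ gives
\[
 |b_\eps|^2=\gamma\sum_{i<j}\frac{(x_i-x_j)\cdot(b_{\eps,i}-b_{\eps,j})}{r_{ij}^2+\eps}.
\]
Since $\sum_{i<j}|b_{\eps,i}-b_{\eps,j}|^2\le N|b_\eps|^2$, Cauchy-Schwarz yields $|b_\eps|^2\le\gamma^2N\sum_{i<j}r_{ij}^2(r_{ij}^2+\eps)^{-2}$. Therefore
\begin{equation}\label{drift}
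 |b_{\eps+s}|^2\le\frac{\nu^2N}{8s},\qquad \int_0^\infty|b_{\eps+s}|^2\,ds\le\frac{\nu^2N}2 .
\end{equation}

By a \emph{test function} we mean $0\le f\in\Lip_c(\R^n)$ such that $\rho=f^2\psi_\eps$ is a probability density. Its symmetrization $\bar f=(\frac1{N!}\sum_\sigma f^2\circ\sigma)^{1/2}$ is again a test function, and $\cE_\eps(\bar f)\le\cE_\eps(f)$ by Cauchy-Schwarz.

\subsection{An entropy inequality}

\begin{proposition}\label{entropy}
For all $\nu>0$, $t>0$ and every exchangeable test function $f$,
\[
 \Big\langle\rho\log\frac\rho{\Gamma_t*\rho}\Big\rangle\le\langle\rho\log\varphi_{t,\eps}\rangle+2t\,\cE_\eps(f)+\frac{\nu^2N}4 .
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$ and put $U_s=\log\Gamma_s*(\eta+\rho)$. This function is exchangeable, and $\partial_sU_s=\Delta U_s+|\nabla U_s|^2$. Moreover, $U_s+|x|^2/(4s)$ is convex, being the logarithm of a Laplace transform. Let $\sigma$ be the transposition of $i$ and $j$. Monotonicity of the gradient of a convex function gives
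\[
 (\nabla U_s(x)-\nabla U_s(\sigma x))\cdot(x-\sigma x)\ge-\frac{|x-\sigma x|^2}{2s}.
\]
As $\nabla U_s(\sigma x)=\sigma\nabla U_s(x)$, this reads $(x_i-x_j)\cdot(\nabla_iU_s-\nabla_jU_s)\ge-r_{ij}^2/(2s)$. Consequently,
\begin{align*}
 (b_\eps-b_{\eps+s})\cdot\nabla U_s
 &=\gamma\sum_{i<j}\frac{s\,(x_i-x_j)\cdot(\nabla_iU_s-\nabla_jU_s)}{(r_{ij}^2+\eps)(r_{ij}^2+\eps+s)}\\
 &\ge-\frac\gamma2\sum_{i<j}\frac1{r_{ij}^2+\eps+s}=-\partial_s\log\varphi_{s,\eps}.
\end{align*}
We integrate by parts, using $\nabla\rho=2f\psi_\eps\nabla f-\rho b_\eps$:
\begin{align*}
 \frac d{ds}\langle\rho U_s\rangle
 &=\langle\rho|\nabla U_s|^2\rangle-2\langle f\nabla f\cdot\nabla U_s\rangle_{\psi_\eps}
   +\langle\rho\,b_{\eps+s}\cdot\nabla U_s\rangle+\langle\rho\,(b_\eps-b_{\eps+s})\cdot\nabla U_s\rangle\\
 &\ge-2\cE_\eps(f)-\tfrac12\langle\rho|b_{\eps+s}|^2\rangle-\langle\rho\,\partial_s\log\varphi_{s,\eps}\rangle .
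\end{align*}
Here the second and third terms have each absorbed one half of the first. Now integrate over $0<s<t$, use \eqref{drift} and $U_0\ge\log\rho$, and let $\eta\downarrow0$.
\end{proof}

Let $G$ be $\mathfrak S_N$ or the trivial group, and let $A\ge1$. We say that $\mathrm{LS}(G,A,B)$ holds if, for all $\eps,t>0$ and all $G$-invariant test functions,
\begin{equation}\label{LS}
 \langle\rho\log\rho\rangle\le\langle\rho\log\varphi_{t,\eps}\rangle+At\,\cE_\eps(f)-\frac n2\log t+B .
\end{equation}
Since $\Gamma_t*\rho\le t^{-n/2}$, Proposition \ref{entropy} gives $\mathrm{LS}(\mathfrak S_N,2,\nu^2N/4)$. For an arbitrary test function, put $\bar\rho=\bar f^2\psi_\eps$. Then $\rho\le N!\,\bar\rho$, and $\rho$, $\bar\rho$ give the same integral to exchangeable functions. Hence $\langle\rho\log\rho\rangle\le\langle\bar\rho\log\bar\rho\rangle+\log N!$, and $\mathrm{LS}(\{\mathrm{id}\},2,\nu^2N/4+\log N!)$ holds. Both assertions of Theorem \ref{thm1} thus follow from the next proposition.

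\subsection{From the entropy inequality to the heat kernel}

\begin{proposition}\label{gross}
If $\mathrm{LS}(G,A,B)$ holds and $c>1$, then, with $C=C(d,\nu,A,c)$,
\[
 \frac1{|G|}\sum_{\sigma\in G}p_\eps(t,\sigma x,y)\le C^Ne^B\varphi_{t,\eps}(y)\max_{\sigma\in G}\Gamma_{ct}(\sigma x-y).
\]
\end{proposition}

\begin{proof}
By scaling we may take $t=1$. Put $\varphi=\varphi_{1,\eps}$, $\bar\psi=\psi_{\eps+1}$ and $\bar b=\frac12b_{\eps+1}$. By \eqref{drift}, $|\bar b|\le\kappa:=\nu\sqrt{N/32}$. All functions below are $G$-invariant, and all norms are taken with respect to $\varphi\,dx$.

Apply \eqref{LS} to $f=g\bar\psi^{-1/2}$, where $\|g\|_2=1$. Since $\varphi_{s,\eps}\le\varphi$ for $s\le1$, we get
\begin{equation}\label{LSphi}
 \langle g^2\log g^2\rangle_\varphi\le2As\|\nabla g\|_2^2+\omega(s),\qquad \omega(s)=B+2A\kappa^2-\frac n2\log s,\quad 0<s\le1.
\end{equation}

Let $\xi$ be bounded and Lipschitz with $|\nabla\xi|\le\lambda$, and put $T_\tau=e^\xi\bar\psi^{1/2}e^{-\tau\Lambda_\eps}\bar\psi^{-1/2}e^{-\xi}$. Its kernel with respect to $\varphi\,dy$ is
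\[
 e^{\xi(x)-\xi(y)}\big(\bar\psi(x)\bar\psi(y)\big)^{1/2}q_\eps(\tau,x,y),
\]
so its adjoint is obtained by replacing $\xi$ with $-\xi$. Let $u(\tau)=T_\tau(e^\xi\bar\psi^{1/2}f_0)$, where $0\le f_0\in C_c^\infty$. For fixed $\eps$ the drift is smooth and bounded, and $u$, $\nabla u$ have Gaussian decay. This justifies the computations below. For $r\ge2$,
\[
 -\langle u^{r-1}\partial_\tau u\rangle_\varphi
 =\big\langle(\nabla u+u\bar b-u\nabla\xi)\cdot(\nabla u^{r-1}+u^{r-1}\bar b+u^{r-1}\nabla\xi)\big\rangle_\varphi .
\]
For $r=2$ the integrand is $|\nabla u+u\bar b|^2-u^2|\nabla\xi|^2$, so $\|T_\tau\|_{2\to2}\le e^{\lambda^2\tau}$. In general, with $g=u^{r/2}$, it is at least
\[
 \frac{4(r-1)}{r^2}|\nabla g|^2-2(\lambda+\kappa)g|\nabla g|-(\lambda+\kappa)^2g^2\ge\frac1r|\nabla g|^2-2r(\lambda+\kappa)^2g^2 .
\]

Fix $0<\theta<1/2$ and let $r=r(\tau)=2(1-\tau/\theta)^{-1/2}$. Writing $\hat g=g/\|g\|_2$, we have
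\[
 \frac d{d\tau}\log\|u\|_r\le\frac{r'}{r^2}\langle\hat g^2\log\hat g^2\rangle_\varphi-\frac1r\|\nabla\hat g\|_2^2+2r(\lambda+\kappa)^2 .
\]
The gradient terms cancel if we use \eqref{LSphi} with $s=r/(2Ar')=4\theta/(Ar^2)\le1$. Since $\int_0^\theta r\,d\tau=4\theta$, integration gives
\[
 \log\|T_\theta\|_{2\to\infty}\le\int_2^\infty\omega\Big(\frac{4\theta}{Ar^2}\Big)\frac{dr}{r^2}+8\theta(\lambda+\kappa)^2
 \le\frac B2-\frac n4\log\theta+CN+16\theta\lambda^2 .
\]
By duality the same bound holds for $\|T_\theta\|_{1\to2}$. From $T_1=T_\theta T_{1-2\theta}T_\theta$ we obtain
\[
 \big(\bar\psi(x)\bar\psi(y)\big)^{1/2}\frac1{|G|}\sum_{\sigma\in G}q_\eps(1,\sigma x,y)\le C^Ne^B\theta^{-n/2}e^{(1+30\theta)\lambda^2-\xi(x)+\xi(y)} .
\]
Let $D=\min_{\sigma\in G}|\sigma x-y|$. Choose $\xi=\lambda\min\{\operatorname{dist}(\cdot,Gy),D\}$ and $\lambda=D/(2+60\theta)$, so that the last exponent equals $-D^2/(4+120\theta)$. Finally, $p_\eps=q_\eps\varphi(y)\bar\psi(y)$ and
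\[
 \big(\bar\psi(y)/\bar\psi(x)\big)^{1/2}\le e^{\kappa D}\le e^{\theta D^2+\kappa^2/(4\theta)} .
\]
It remains to take $\theta=\theta(c)$ small enough.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{pf2}

Fix $\alpha>1$ with $\alpha\nu<2d$.

\subsection{Preliminaries}
The following is the classical bound on the partition function of the attractive logarithmic gas \cite{CLMP,Kie}.

\begin{lemma}\label{partition}
For $s\ge1$ and $x\in\R^n$ we have $\langle\varphi_1^\alpha\,\Gamma_s(\cdot-x)\rangle\le C^N$.
\end{lemma}

\begin{proof}
Let $k(z)=(1+|z|^{-2})^{\alpha\nu/4}$. This function is locally integrable on $\R^d$ and bounded at infinity. We have $\varphi_1^\alpha(y)=\prod_i\big(\prod_{j\ne i}k(y_i-y_j)\big)^{1/N}$. Apply H\"older's inequality to these $N$ factors. In the $i$-th resulting integral, integrate first in the variables $y_j$, $j\ne i$. Each contributes a factor bounded uniformly in $y_i$ and $x$.
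\end{proof}

\subsection{The upper bound}
By Proposition \ref{gross} and scaling, it suffices to show that every test function satisfies
\begin{equation}\label{goal}
 \langle\rho\log\rho\rangle\le C(\cE_\eps(f)+N).
\end{equation}
Put $\varphi=\varphi_{1,\eps}\le\varphi_1$.

Step 1. If $f$ is exchangeable, Jensen's inequality and Lemma \ref{partition} give
\[
 \Big\langle\rho\log\frac{\varphi^\alpha\,\Gamma_1*\rho}\rho\Big\rangle\le\log\langle\varphi^\alpha\,\Gamma_1*\rho\rangle\le CN .
\]
Adding this to Proposition \ref{entropy} with $t=1$, we get
\begin{equation}\label{interaction}
 (\alpha-1)\langle\rho\log\varphi\rangle\le2\cE_\eps(f)+CN .
\end{equation}
By symmetrization, \eqref{interaction} holds for all test functions.

Step 2. Fix $i$ and the variables $x_j$, $j\ne i$, and suppose that $Z=\int\rho\,dx_i>0$. Put
\[
 \rho_i=\frac\rho Z,\qquad e_i=\frac1Z\int|\nabla_if|^2\psi_\eps\,dx_i,\qquad V_i=\frac\gamma2\sum_{j\ne i}\log\Big(1+\frac1{r_{ij}^2+\eps}\Big)\ge0 .
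\]
As a function of $x_i$, $g=(\rho_ie^{-V_i})^{1/2}$ is a constant multiple of $f\psi_{\eps+1}^{1/2}$. Since $|b_{\eps+1,i}|\le\nu/2$, we have
\[
 \int(g^2+|\nabla_ig|^2)\,dx_i\le\int(g^2+|\nabla_ig|^2)e^{V_i}\,dx_i\le C(1+e_i).
\]
Jensen's inequality and the embedding $W^{1,2}(\R^d)\subset L^{2+4/d}(\R^d)$ yield
\[
 \int\rho_i\log\big(g^{4/d}e^{-V_i}\big)\,dx_i\le\log\int g^{2+4/d}\,dx_i\le C(1+e_i).
\]
Substituting $g^2=\rho_ie^{-V_i}$, we obtain $\int\rho_i\log\rho_i\,dx_i\le C\big(\int\rho_iV_i\,dx_i+e_i+1\big)$.

Step 3. By the chain rule for entropy, and because conditioning decreases differential entropy, $\langle\rho\log\rho\rangle\le\sum_i\langle\rho\log\rho_i\rangle$. As $\sum_iV_i=2\log\varphi$, Step 2 gives
\[
 \langle\rho\log\rho\rangle\le C\big(\langle\rho\log\varphi\rangle+\cE_\eps(f)+N\big).
\]
Together with \eqref{interaction}, this proves \eqref{goal}.

\subsection{A logarithmic estimate}
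Put $P_t=e^{-t\Lambda_\eps}$. We compare $P_1$ with the free evolution. For $d=2$ the limiting drift is not locally square integrable, so we insert a factor $J$ that vanishes on $\Sigma$.

\begin{lemma}\label{logest}
Let $x,z\in\R^n$ and $0<r_0\le1/2$, and suppose that $r_{ij}(z)\ge r_0$ for all $i<j$. Put $J=1/\varphi_{s_0}$, where $s_0=r_0^8$. If $g$ is measurable and $0<\eta\le g\le1$, then
\begin{align*}
 J(z)\log P_1g(z)\ge\langle\Gamma_1(\cdot-x)\log g\rangle
 &-C\Big(1+\frac1N\log\frac1{r_0}\Big)\big(N+\log\varphi_1(z)\big)-C|z-x|^2\\
 &-CNr_0^{1/2}\big(\sqrt N+|z-x|\big)\log\frac1\eta .
\end{align*}
\end{lemma}

\begin{proof}
By approximation we may assume that $g$ is smooth with bounded derivatives. We have $J=\prod_{i<j}\chi(r_{ij})\le1$, where $\chi(r)=(r^2/(r^2+s_0))^{\gamma/2}$, and
\begin{equation}\label{gradJ}
 |\nabla_i\log J|\le\gamma\sum_{j\ne i}\min\{r_{ij}^{-1},\,r_0^2\,r_{ij}^{-3/2}\}.
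\end{equation}
In particular, $J$ is continuous and belongs to $W^{1,1}_\loc$. Let $z_s=z+(2s-1)_+(x-z)$ for $0\le s\le1$, and put $v=\dot z_s$, $\rho_s=\Gamma_s(\cdot-z_s)$ and $u_s=\log P_{1-s}g$. Then
\[
 \partial_s\rho=\Delta\rho-v\cdot\nabla\rho,\qquad \partial_su=-\Delta u+b_\eps\cdot\nabla u-|\nabla u|^2,\qquad |u|\le\log(1/\eta).
\]
Integration by parts gives
\begin{align}
 \frac d{ds}\langle\rho Ju\rangle
 &=\big\langle\rho J\big((b_\eps+\nabla\log J+v)\cdot\nabla u-|\nabla u|^2\big)\big\rangle+\langle u\nabla J\cdot(v\rho-\nabla\rho)\rangle\notag\\
 &\le\tfrac12\langle\rho J|b_\eps+\nabla\log J|^2\rangle+\tfrac12|v|^2+\big\langle\rho|\nabla J|(|v|+|\nabla\log\rho|)\big\rangle\log\frac1\eta .\label{ddt}
\end{align}
The quantity $\langle\rho Ju\rangle$ tends to $J(z)\log P_1g(z)$ as $s\downarrow0$. At $s=1$ it is at least $\langle\Gamma_1(\cdot-x)\log g\rangle$. It remains to bound the time integral of \eqref{ddt}.

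Write $\mathbb E$ for integration against $\rho_s$, and put $\ell_{ij}^2=s+r_{ij}(z_s)^2$. Under $\rho_s$ the particles are independent and Gaussian. The density of the difference of particles $i$ and $j$ is at most $C\ell_{ij}^{-d}$ on the ball of radius $\ell_{ij}/4$ about the origin. Also, $\int_0^1\chi(r)\,dr/r\le1/\gamma+4\log(1/r_0)$. Hence
\[
 \mathbb E\,r_{ij}^{-a}\le C_a\ell_{ij}^{-a}\quad(0<a<2),\qquad
 \mathbb E\big[r_{ij}^{-2}\chi(r_{ij})\big]\le1+C\Big(N+\log\frac1{r_0}\Big)\ell_{ij}^{-2}.
\]
For distinct $i,j,k$, integrating first in the particles $j,k$ and then in the particle $i$ gives $\mathbb E[r_{ij}^{-1}r_{ik}^{-1}]\le C(\ell_{ij}^{-2}+\ell_{ik}^{-2})$. Since $|b_\eps+\nabla\log J|^2\le4\gamma^2\sum_i(\sum_{j\ne i}r_{ij}^{-1})^2$, we conclude that
\[
 \langle\rho J|b_\eps+\nabla\log J|^2\rangle\le C+C\Big(1+\frac1N\log\frac1{r_0}\Big)\gamma\sum_{i<j}\ell_{ij}^{-2}.
\]
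As $z_s=z$ for $s\le1/2$, we have $\gamma\sum_{i<j}\int_0^1\ell_{ij}^{-2}\,ds\le2\log\varphi_1(z)+\nu N$. This accounts for the first term in \eqref{ddt}. For the second, $|v|\le2|z-x|$.

For the third term we use \eqref{gradJ}, H\"older's inequality with exponents $5/4$ and $5$, and $\ell_{ij}\ge r_0$:
\[
 \mathbb E\big[|\nabla J|(|v|+|\nabla\log\rho|)\big]\le C\gamma r_0^2\sum_{i<j}\ell_{ij}^{-3/2}\big(|v|+\sqrt{N/s}\big)\le CNr_0^{1/2}\big(|v|+\sqrt{N/s}\big).
\]
Integration in $s$ ends the proof.
\end{proof}

\subsection{The lower bound}
Fix $x,y$, and put $M=N+|x-y|^2$ and $\mu=\Gamma_1(\cdot-x)\,dz$. For $w\in\{x,y\}$ and a large constant $B=B(d,\nu)$, let
\[
 O_w=\{z:\ \log\varphi_1(z)\le BN,\ \ |z-w|^2\le BN,\ \ \min_{i<j}r_{ij}(z)\ge e^{-BN}\}.
\]
By Lemma \ref{partition} and Chebyshev's inequality, the complement of $O_w$ has measure at most $C^Ne^{-BN/16}$ with respect to $\Gamma_s(\cdot-w)\,dz$, $s=1,2$. The upper bound with $c=2$, H\"older's inequality and Lemma \ref{partition} then give
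\[
 P_1\mathbf 1_{O_w^c}(w)\le C^Ne^{-(1-1/\alpha)BN/16}.
\]
For large $B$ we therefore have $P_1\mathbf 1_{O_w}(w)\ge1/2$ and $\mu(O_x)\ge3/4$.

Let $F$ be a measurable set with $\mu(F)\ge1/4$. Apply Lemma \ref{logest} with $z\in O_w$, $r_0=e^{-BM}$ and $g=\eta+(1-\eta)\mathbf 1_F$. If $B$ is large, then $J(z)\ge e^{-\nu Nr_0^6}\ge15/16$, and the coefficient of $\log(1/\eta)$ in the lemma is at most $1/16$. Hence
\[
 \log P_1g(z)\ge-\frac{16}{15}\Big(\frac34+\frac1{16}\Big)\log\frac1\eta-CM=-\frac{13}{15}\log\frac1\eta-CM .
\]
Take $\eta=e^{-C_1M}$ with $C_1=C_1(d,\nu)$ large. Then $P_1g(z)\ge2\eta$, so $P_1\mathbf 1_F\ge\eta$ on $O_w$, and $P_2\mathbf 1_F(w)\ge\eta/2$.

Since $F$ was arbitrary, each of the sets
\[
 F_w=\{z:\ p_\eps(2,w,z)<\tfrac\eta2\Gamma_1(z-x)\},\qquad w\in\{x,y\},
\]
has $\mu$-measure less than $1/4$. Thus $O=O_x\setminus(F_x\cup F_y)$ has $\mu(O)\ge1/4$. For $z\in O$ we have $\Gamma_1(z-x)\ge e^{-CN}$ and, by \eqref{drift}, $\psi_\eps(z)\le\varphi_1(z)\psi_{\eps+1}(z)\le e^{CM}\psi_{\eps+1}(y)$. Therefore
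\[
 q_\eps(4,x,y)=\int\frac{p_\eps(2,x,z)\,p_\eps(2,y,z)}{\psi_\eps(z)}\,dz
 \ge\frac{\eta^2}4\int_O\frac{\Gamma_1(z-x)}{\psi_\eps(z)}\,\mu(dz)\ge\frac{e^{-CM}}{\psi_{\eps+1}(y)} .
\]
So $p_\eps(4,x,y)\ge e^{-CM}\varphi_{1,\eps}(y)\ge e^{-CM}4^{-\nu N/4}\varphi_{4,\eps}(y)$. Scaling gives the lower bound for all $t$. \hfill\qed

\section{Proof of Theorem \ref{thm3}}\label{pf3}

From now on $\gamma$ is fixed, and constants may depend on the number of particles. We construct a positive $\Lambda$-harmonic function $h$ on $E$ and apply Theorem A to the weight $h^2\psi$.

\subsection{Weights indexed by clusters}
Given real numbers $c_K$, $|K|\ge2$, put $w=\prod_KR_K^{c_K}$ and $w_r=\prod_K(R_K+r)^{c_K}$. We call $w$, and every weight comparable to it, \emph{admissible} if
\[
 D_L:=d(|L|-1)+\sum_{K\subset L}c_K>0\qquad\text{for all }|L|\ge2 .
\]
A product of admissible weights in disjoint groups of particles is admissible. Indeed, if $L$ meets $k$ groups, then $D_L$ is $d(k-1)$ plus the sum of the numbers $D$ of the intersections, with $D=0$ for a singleton. For the weight $\psi^{(m)}$ we have $D_L=\delta_{|L|}$, so it is admissible when $m<k_0$.

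\begin{lemma}\label{weights}
An admissible weight satisfies $\int_{B(x,r)}w\asymp r^nw_r(x)$ and \eqref{VDPI}.
\end{lemma}

\begin{proof}
There is $\eta>0$ such that every ball $B(x,r)$ contains a ball of radius $\eta r$ at distance at least $\eta r$ from $\Sigma$. We call the latter a \emph{good ball} for $(x,r)$. On it $w\asymp w_r(x)$, which gives the lower volume bound.

For the upper bound we may take $r=1$. Since $w_1\asymp w_1(x)$ on $B(x,1)$, we have to bound $\int_{B(x,1)}\prod_K\min\{R_K,1\}^{c_K}$ uniformly in $x$. Given a configuration, build a spanning tree on the particles by adding, at each step, a shortest edge between two different components. Let $\ell_1\le\dots\le\ell_{N-1}$ be the lengths of the edges. There are finitely many trees with ordered edges, and we fix one. Then $R_K\asymp\ell_{j(K)}$, where $j(K)$ is the first step after which $K$ lies in one component. So the integrand is comparable to $\prod_j\min\{\ell_j,1\}^{e_j}$, where $e_j=\sum_{j(K)=j}c_K$. Moreover,
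\[
 \sum_{i\le j}(e_i+d)=\sum_LD_L>0,
\]
where $L$ runs over the nontrivial components after step $j$. Use the edge vectors and the position of one particle as variables. Each of them ranges in a ball of radius $2$. The integral is thus bounded by a constant times
\[
 1+\sum_{k=1}^{N-1}\int_{0<\ell_1<\dots<\ell_k<1}\prod_{j\le k}\ell_j^{e_j+d-1}\,d\ell ,
\]
which is finite because the partial sums above are positive. This proves the volume estimate, and hence doubling.

We turn to the Poincar\'e inequality. Let $g_r(x)^2$ be the $w$-average of $|\nabla f|^2$ over $B(x,3r)$, and let $f_B$ be the Lebesgue average of $f$ over $B$. Suppose that $B',B''\subset B(x,2r)$ are balls whose radii and distances from $\Sigma$ are at least $\eta r/2$. We claim that
\begin{equation}\label{chain}
 |f_{B'}-f_{B''}|\le Cr\,g_r(x).
\end{equation}
Let $a$ be the centre of one of these balls, let $V=\{r_{ij}=0\}$, and let $\eta'\le\eta/4$. If $z\in B(x,2r)$ and the segment $[a,z]$ comes within $\eta'r$ of $V$, then $z$ is within $16\eta'r/\eta$ of the span of $V$ and $a$. This span is a proper subspace, since $V$ has codimension $d\ge2$. So for a small $\eta'=\eta'(d,N)$ there is $z\in B(x,2r)$ such that the segments from both centres to $z$ stay at distance $\eta'r$ from $\Sigma$. Along these segments, $B'$ and $B''$ are joined by a bounded number of overlapping balls of radius comparable to $r$ on which $w\asymp w_r(x)$. The unweighted Poincar\'e inequality and the volume estimate give \eqref{chain}.

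Let $B_*$ be a good ball for $(x,r)$, and let $y\in B(x,r)$. Applying \eqref{chain} to $B_*$ and to successive good balls for $(y,2^{-j}r)$, we get
\[
 |f(y)-f_{B_*}|\le C\sum_{j\ge0}2^{-j}r\,g_{2^{-j}r}(y).
\]
By Fubini's theorem and doubling, $\int_{B(x,r)}g_s^2w\le C\int_{B(x,4r)}|\nabla f|^2w$ for $s\le r$. Minkowski's inequality ends the proof.
\end{proof}

\subsection{The domain of the form}
For a partition $\cP$ of $\{1,\dots,N\}$, put $\psi_\cP=\prod_{L\in\cP}\psi^{(|L|)}(x_L)$ and $E_\cP=\prod_{L\in\cP}E^{(|L|)}$. Let $\cP(x)$ be the partition into groups of coinciding particles of $x$. Near $x$ we have $\psi\asymp\psi_{\cP(x)}$.

If $x\in E$, then $\psi_{\cP(x)}$ is admissible and its exponents are nonpositive. By Lemma \ref{weights} it is a Muckenhoupt $A_1$ weight, so mollifications converge in the corresponding $L^2$ space \cite{M}. A partition of unity now gives the following fact.
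\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] If $u\in W^{1,2}_\loc$ has compact support in $E$ and $\langle u^2+|\nabla u|^2\rangle_\psi<\infty$, then its mollifications converge to $u$ in this norm. The same holds for $\psi_\cP$ on $E_\cP$.
\end{itemize}
Let $\cF$ and $\cF_\cP$ be the closures of $\Lip_c(E)$ and $\Lip_c(E_\cP)$ in these norms. By $(*)$, $\cF$ is the form domain of $\Lambda$.

We will use polar coordinates for a group $K$ of $m$ particles: the centre of mass, the radius $R=R_K$, and $\theta\in\mathbb S_m$. In these coordinates $\psi^{(m)}(x_K)\,dx_K$ is the product of Lebesgue measure in the centre of mass, $R^{\delta_m-1}dR$, and $\psi^{(m)}(\theta)\,d\theta$.

\begin{lemma}\label{domain}
$\cF=\{u\in W^{1,2}_\loc(\R^n):\langle u^2+|\nabla u|^2\rangle_\psi<\infty\}$.
\end{lemma}

\begin{proof}
Since $\psi$ is locally bounded below, the space on the right is complete and contains $\cF$. Let $u$ belong to it. We may assume that $u$ has compact support. Let $m$ be the largest number of coinciding particles at a point of this support. If $m<k_0$, then $(*)$ applies.

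Otherwise fix $K$ with $|K|=m$, and a smooth $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty[$. For small $r_0$, the particles in $K$ stay away from the others on $\operatorname{supp}u\cap\{R_K\le r_0\}$. On this set $\psi\asymp\psi^{(m)}(x_K)\psi^{(N-m)}(x_{K^c})$. So, along almost every ray, $v=u\chi(R_K/r_0)$ satisfies $\int_0^\infty(v^2+|\partial_Rv|^2)R^{\delta_m-1}\,dR<\infty$. As $\delta_m\le0$, the limit $v(0+)$ exists and equals $0$. Hardy's inequality on the half-line gives
\[
 \int_0^\infty v^2R^{\delta_m-3}\,dR\le\frac4{(2-\delta_m)^2}\int_0^\infty|\partial_Rv|^2R^{\delta_m-1}\,dR .
\]
Hence $u/R_K\in L^2_\psi$, and $u(1-\chi(R_K/r))\to u$ in norm as $r\downarrow0$. Doing this for each $K$ of size $m$ lowers $m$, and we conclude by induction.
\end{proof}

\subsection{The harmonic profile}

\begin{proposition}\label{profile}
For every $m\ge1$ there is a continuous function $h_m>0$ on $E^{(m)}$, locally of finite energy there, such that
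\[
 \int\nabla h_m\cdot\nabla\zeta\,\psi^{(m)}=0\quad\text{for all }\zeta\in\Lip_c(E^{(m)}),\qquad h_m\asymp\prod_{K\subset\{1,\dots,m\}}R_K^{a_{|K|}} .
\]
\end{proposition}

The proof is by induction and uses the following lemma.

\begin{lemma}\label{doob}
Suppose that Proposition \ref{profile} holds for the sizes of all blocks of $\cP$. Put $h_\cP=\prod_{L\in\cP}h_{|L|}(x_L)$ and $w_\cP=h_\cP^2\psi_\cP$. Then $w_\cP$ is admissible, and $v\mapsto h_\cP v$ maps $H(w_\cP)$ onto $\cF_\cP$, preserving both the $L^2$ norm and the Dirichlet integral.
\end{lemma}

\begin{proof}
For the weight $h_m^2\psi^{(m)}$ we have $D_L=\delta_{|L|}+2\beta_{|L|}$. This is positive for $|L|<k_0$ and at least $4$ for $|L|\ge k_0$. So $w_\cP$ is admissible. So is $R_K^{-2}w_\cP$, whenever $|K|=k_0$ and $K$ lies in a block. In particular, $R_K^{-2}w_\cP$ is locally integrable. The cutoffs $1-\chi(R_K/r)$ then show that $\Lip_c(E_\cP)$ is dense in $H(w_\cP)$.

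By Fubini's theorem, $h=h_\cP$ is weakly harmonic for $\psi_\cP$ on $E_\cP$. For $v\in\Lip_c(E_\cP)$ we have
\[
 |\nabla(hv)|^2-h^2|\nabla v|^2=\nabla h\cdot\nabla(hv^2),
\]
and by $(*)$ the right-hand side has integral zero against $\psi_\cP$. Thus the map is an isometry. Since $h$ is locally bounded above and below on $E_\cP$, $(*)$ shows that the range lies in $\cF_\cP$ and contains $\Lip_c(E_\cP)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
For $m<k_0$ take $h_m=1$. Let $m\ge k_0$, and suppose that the assertion holds for fewer particles. To simplify notation, write $N$ for $m$, and put $R=R_{\{1,\dots,N\}}$ and $\Omega=\{R>0\}\supset E$.

Step 1 (local model). Let $x_0\in\Omega$. The partition $\cP=\cP(x_0)$ has at least two blocks, so Lemma \ref{doob} applies. Choose a ball $B$ centred at $x_0$ on whose closure particles from different blocks do not meet. On $B$ we have $E=E_\cP$ and $\psi=\psi_\cP e^Q$, where $Q=-\gamma\sum\log r_{ij}$ is summed over the pairs in different blocks and is smooth. Put
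\[
 g=h_\cP e^{-Q/2},\qquad W=\tfrac14|\nabla Q|^2+\tfrac12\Delta Q+\tfrac12\nabla\log\psi_\cP\cdot\nabla Q .
\]
The function $W$ is bounded on $B$. Indeed, $\nabla\log\psi_\cP\cdot\nabla Q$ is the sum, over the pairs in a common block, of
\[
 -\gamma\,r_{ij}^{-2}(x_i-x_j)\cdot(\nabla_iQ-\nabla_jQ),
\]
and $|\nabla_iQ-\nabla_jQ|\le Cr_{ij}$ for such pairs. (The same cancellation is used in \cite{BK}.)

For $u\in\Lip_c(B\cap E)$ and $\tilde u=e^{Q/2}u$, integration by parts gives
\[
 \langle|\nabla u|^2\rangle_\psi=\langle|\nabla\tilde u-\tfrac12\tilde u\nabla Q|^2\rangle_{\psi_\cP}=\langle|\nabla\tilde u|^2+W\tilde u^2\rangle_{\psi_\cP}.
\]
To justify it, regularize $\psi_\cP$ by $\eps$ and use dominated convergence; the bound on $W$ is uniform in $\eps$. By density and Lemma \ref{doob}, multiplication by $g$ is a bijection between the elements of $H(w_\cP)$ and of $\cF$ with compact support in $B$, and
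\begin{equation}\label{local}
 \langle gv_1\,gv_2\rangle_\psi=\langle v_1v_2\rangle_{w_\cP},\qquad
 \langle\nabla(gv_1)\cdot\nabla(gv_2)\rangle_\psi=\langle\nabla v_1\cdot\nabla v_2+Wv_1v_2\rangle_{w_\cP}.
\end{equation}

Step 2 (the eigenfunction). Let $\mathcal H$ be the closure of $\Lip_c(\mathbb S_N\cap E)$ in the norm given by $\int_{\mathbb S_N}(\Theta^2+|\nabla\Theta|^2)\psi$. We regard $\Theta\in\mathcal H$ as a function on $\Omega$ that depends only on the angle $\theta$. For $B$ as in Step 1 and $\chi\in C_c^\infty(B)$, the map $\Theta\mapsto\chi\Theta$ is bounded from $\mathcal H$ to $\cF$. By \eqref{local} and Theorem A(b), it is compact from $\mathcal H$ to $L^2_\psi$. Finitely many such balls cover $\mathbb S_N$, so $\mathcal H$ embeds compactly into $L^2(\mathbb S_N,\psi)$. The infimum in \eqref{lambda} is therefore attained at some $\Theta\ge0$ in $\mathcal H$.

Put $\beta=\beta_N$ and $h=R^\beta\Theta$. For $\zeta\in\Lip_c(E)$, we use the eigenvalue equation in $\theta$ and integrate by parts in $R$:
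\[
 \langle\nabla h\cdot\nabla\zeta\rangle_\psi=\big(\lambda_N-\beta(\beta+\delta_N-2)\big)\langle R^{-2}h\zeta\rangle_\psi=0 .
\]

Step 3 (two-sided estimate). For $B$ as in Step 1 and $\chi\in C_c^\infty(B)$ we have $\chi h\in\cF$. By density, the last identity holds for all $\zeta\in\cF$ with compact support in $B$. So \eqref{local} shows that $v=h/g$ satisfies the hypotheses of Theorem A(c) in the whole of $B$, including the points outside $E$. Since $\Omega$ is connected and $h\not\equiv0$, the function $v$ is continuous and positive in every such ball. Thus $h$ is continuous and positive on $E$, and $h\asymp h_\cP$ near $x_0$.

If $K$ meets two blocks of $\cP$, then $R_K\asymp1$ near $x_0$. By the induction hypothesis, $h\asymp\prod_KR_K^{a_{|K|}}$ near $x_0$, and by compactness this holds on $\mathbb S_N$. Both sides are invariant under common translations of the particles and homogeneous of degree $\beta_N$. So the estimate holds on $E$.
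\end{proof}

\subsection{Two-sided bounds}
Put $h=h_N$ and $w=h^2\psi$. By Lemma \ref{doob}, applied to the partition with one block, $e^{-t\Lambda}$ has the kernel $q=h(x)h(y)q_w$, which is continuous on $E\times E$. Let $H_t=\prod_K(R_K+\sqrt t)^{a_{|K|}}$, so that $h\asymp S_tH_t$. By Lemma \ref{weights},
\[
 \int_{B(y,\sqrt t)}w\asymp t^{n/2}H_t(y)^2\psi_t(y).
\]
Theorem A(a) now bounds $p=q\,\psi(y)$ above and below by expressions of the form
\[
 Ct^{-n/2}\,\frac{H_t(x)}{H_t(y)}\,S_t(x)S_t(y)\varphi_t(y)\,e^{-|x-y|^2/(ct)} .
\]
Each $R_K$ is $1$-Lipschitz, so $H_t(x)/H_t(y)$ lies between $(1+|x-y|/\sqrt t)^{-C}$ and $(1+|x-y|/\sqrt t)^C$. These factors are absorbed by the Gaussian, which proves (ii).

The weight $h\psi$ is admissible as well, since for it $D_L=\delta_{|L|}+\beta_{|L|}>0$. By Lemma \ref{weights}, the integral of $S_t\varphi_t\asymp h\psi/(H_t\psi_t)$ over any ball of radius $\sqrt t$ is comparable to $t^{n/2}$. Hence $\langle S_t\varphi_t\Gamma_{ct}(\cdot-x)\rangle\asymp1$ for each fixed $c>0$, and (iii) follows from (ii).

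\subsection{Passage to the limit}
Let $f\in C_c(\R^n\setminus\Sigma)$ and $\mu>0$. Write $\Lambda_0=\Lambda$. For every $\eps\ge0$,
\[
 \langle f\,(\mu+\Lambda_\eps)^{-1}f\rangle_{\psi_\eps}=\mu^{-1}\langle f^2\rangle_{\psi_\eps}-\min_{u\in W^{1,2}_\loc}I_\eps(u),\qquad
 I_\eps(u)=\big\langle|\nabla u|^2+\mu(u-f/\mu)^2\big\rangle_{\psi_\eps}.
\]
For $\eps=0$ this uses Lemma \ref{domain}. The functionals $I_\eps$ increase to $I_0$ as $\eps\downarrow0$, so $\min I_\eps\le\min I_0$. Their minimizers are bounded in $W^{1,2}_\loc$. If $u$ is a weak limit point, then lower semicontinuity gives $I_{\eps'}(u)\le\lim_{\eps\downarrow0}\min I_\eps$ for every $\eps'>0$, and hence also for $\eps'=0$. Thus $\min I_\eps\to\min I_0$.

The spectral measures of $f$ for $\Lambda_\eps$ therefore have bounded masses and convergent Stieltjes transforms, so they converge vaguely. By polarization,
\begin{equation}\label{weak}
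 \langle f_1\,e^{-t\Lambda_\eps}f_2\rangle_{\psi_\eps}\to\langle f_1\,e^{-t\Lambda}f_2\rangle_\psi,\qquad f_1,f_2\in C_c(\R^n\setminus\Sigma),\quad t>0 .
\end{equation}
By Theorem \ref{thm1}(ii), the kernels $q_\eps$, $\eps\le1$, are locally uniformly bounded. They solve $2\partial_tq_\eps+(\Lambda_{\eps,x}+\Lambda_{\eps,y})q_\eps=0$, and the coefficients of this equation converge smoothly when $x,y\notin\Sigma$. By interior parabolic estimates, the family $q_\eps$ is precompact for locally uniform convergence on $]0,\infty[\times(\R^n\setminus\Sigma)^2$. By \eqref{weak}, its only limit point is $q$. This proves (i). \hfill\qed

\end{document}
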